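\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bX}{\mathbb X}
\newcommand{\bG}{\mathbb G}
\newcommand{\bk}{\mathbf k}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\vlam}{\check\lambda}
\newcommand{\vmu}{\check\mu}
\newcommand{\vnu}{\check\nu}
\newcommand{\valpha}{\check\alpha}
\newcommand{\sst}{\mathsf{sst}}
\newcommand{\Fratila}{Fr\u a\c til\u a}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Aut}{Aut}
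\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Semistable $G$-bundles over elliptic curves]{The moduli space of semistable $G$-bundles over an elliptic curve: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of \Fratila's theorem that, in any characteristic, each component of the moduli space of semistable $G$-bundles on an elliptic curve is the quotient of a power of the curve by a relative Weyl group. The proof starts from the existence of the moduli space. It does not use Jordan--H\"older reductions of $G$-bundles, Frobenius semistability, Atiyah's classification of vector bundles or the classification of root systems.
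\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Atiyah \cite{Ati} showed that a stable vector bundle on an elliptic curve $E$ is determined by its rank and its determinant. Tu \cite{Tu} deduced that the moduli spaces of semistable vector bundles are symmetric powers of $E$. For a complex reductive group $G$, the moduli space $\cM_G^d$ of semistable $G$-bundles of degree $d\in\pi_1(G)$ was described by Laszlo \cite{Lasz} when $d=0$. Other degrees were treated by Schweigert \cite{Schw} and by Friedman, Morgan and Witten \cite{FM,FMW}. The following statement, valid for all reductive groups and all characteristics, is due to \Fratila\ \cite{Fr21}.

\begin{thm*}
The variety $\cM_G^d$ is the quotient of a power of $E$ by the relative Weyl group $W=N_G(L)/L$ of a Levi subgroup $L$ determined by $d$.
\end{thm*}

More precisely, for a suitable $e\in\pi_1(L)$, induction and the determinant give isomorphisms
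\begin{equation}\label{E:two maps}
\cM_L^e/W\longrightarrow\cM_G^d,\qquad \cM_L^e\longrightarrow\cM_{L/[L,L]}^{\det(e)}.
\end{equation}
In \cite{Fr21} the first map is studied through the main theorem of \cite{Fr16}, which reduces every semistable bundle of degree $d$ to one fixed parabolic subgroup. This involves Drinfeld's compactification and an analysis of the relative position of two reductions. Sun's results on Frobenius semistability \cite{Sun} are needed as well. For the second map, an inspection of Cartan matrices shows that $L$ is of type $A$, and several changes of structure group then lead back to Atiyah's theorem.

\subsection{}
The purpose of this note is to prove the same result without these ingredients. We treat the two maps in \eqref{E:two maps} in the same way: each is finite and has a section, so each is an isomorphism. The sections come from the fact that a lift along a finite morphism, given on a dense open part of a smooth stack, extends to the whole stack.

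For the determinant, finiteness is a dimension count. The map from semistable $L$-bundles to $\cM_L^e$ then extends to \emph{all} $L$-bundles of degree $e$, so we may write down a section using unstable bundles. For $\GL_n$ it is $\cL\mapsto\cL\oplus\cO^{n-1}$.

It follows that the adjoint bundle of an induced $G$-bundle is invariant under the translations of $E$, hence semistable. From this we get that induction is well defined and finite, and that it is \'etale somewhere on the level of stacks. Finally, a general induced bundle remembers the $L$-bundle it came from, up to $W$, because its reduced connected automorphism group is the central torus of $L$. This gives the second section.

\subsection{}
The results we quote hold for curves of any genus and are stated in Section \ref{S:prelim}. We do not need to know beforehand that $\cM_G^d$ is normal or projective, nor which bundles are S-equivalent. On the other hand, we do not reprove the finer results of \cite{Fr16} on the stack of parabolic reductions.

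Several ideas are borrowed. The pair $(L,e)$ and the argument for the faithfulness of the action of $W$ come from \cite{Fr16}. Twisting by bundles for the center of $L$, and its use in producing regular bundles (Lemma \ref{L:regular}), come from \cite{Fr21}. Over $\mathbb C$, the assertion on automorphisms in Lemma \ref{L:aut} is Ramanathan's \cite[Proposition 3.2]{Ram}. Dimension counts with automorphism groups on an elliptic curve appear in \cite{HS}. The correspondence between tori of automorphisms and Levi reductions is that of Balaji, Biswas and Nagaraj \cite{BBN}, and connected automorphism groups are used in a related way, in degree zero, in \cite{FGL}. The semistability of translation invariant vector bundles is classical, see \cite{Muk}.

\subsection{}
We now give the precise statements. The field $\bk$ is algebraically closed, of any characteristic. Let $E$ be a smooth projective connected curve of genus one over $\bk$, on which we choose an origin. Let $G$ be a connected reductive group with maximal torus $T$ and Borel subgroup $B\supset T$, and let $\pi_1(G)$ be the quotient of $\bX_*(T)$ by the coroot lattice. The next two theorems are the main results of \cite{Fr21}.

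\begin{thm}\label{T:quotient}
For every $d\in\pi_1(G)$ there are a Levi subgroup $L\subset G$ and a degree $e\in\pi_1(L)$ such that:
\begin{enumerate}
\item every semistable $L$-bundle of degree $e$ is stable and induces a semistable $G$-bundle of degree $d$, and the $\bk$-points of $\cM_L^e$ are the isomorphism classes of these $L$-bundles;
\item the group $W=N_G(L)/L$ fixes $e$, and $\ind:\cM_L^e\to\cM_G^d$ is finite and generically Galois with group $W$;
\item the resulting map $\cM_L^e/W\to\cM_G^d$ is an isomorphism.
\end{enumerate}
Property \textup{(1)} determines $(L,e)$ up to conjugation.
\end{thm}

\begin{thm}\label{T:det}
Let $L$ be a connected reductive group and let $e\in\pi_1(L)$. Suppose, as in Theorem \ref{T:quotient}, that every semistable $L$-bundle of degree $e$ is stable. Then the projection $\det:L\to L/[L,L]$ induces an isomorphism
\[\det:\cM_L^e\longrightarrow\cM_{L/[L,L]}^{\det(e)}.\]
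\end{thm}

\begin{cor}
With $(L,e)$ as in Theorem \ref{T:quotient}, we have $\cM_G^d\simeq\cM_{L/[L,L]}^{\det(e)}/W$.
\end{cor}

We prove Theorem \ref{T:det} first, since it is used in the proof of Theorem \ref{T:quotient}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation}\label{SS:notation}
A variety is an integral separated scheme of finite type over $\bk$. If $\cF$ is an $H$-bundle on $E$, we write $V_\cF$ for the vector bundle attached to a representation $V$, and $f(\cF)$ for the bundle induced along a homomorphism $f$. For an inclusion $H\subset G$ the induced bundle is written $\cF_G$. The twist of $\cF$ by a bundle $\zeta$ for a central torus of $H$ is written $\cF\otimes\zeta$. We denote by $\Aut^0(\cF)$ the \emph{reduced} neutral component of the affine group scheme $\Aut(\cF)$.

If a torus $S$ acts on a $G$-bundle $\cP$ by bundle automorphisms, each point $p$ of the total space defines a homomorphism $\rho_p:S\to G$ by $s\cdot p=p\,\rho_p(s)$. We have
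\begin{equation}\label{E:rho}
\rho_{pg}=g^{-1}\rho_p\,g\qquad(g\in G).
\end{equation}
Recall that the connected components of the scheme of cocharacters of $G$ are the conjugacy classes $G/C_G(\rho)$, see \cite[Expos\'e XI]{SGA3}. Recall also that if $L\subset G$ is a Levi subgroup with maximal central torus $Z$, then $L=C_G(Z)$ and $\fl=\fg^Z$.

\subsection{The stack of bundles and the slope map}
For a smooth affine group $H$, the stack $\Bun_H$ of $H$-bundles on $E$ is smooth, with tangent complex $R\Gamma(E,\fh_\cF)[1]$ at $\cF$. By Riemann--Roch,
\begin{equation}\label{E:dim}
\dim_\cF\Bun_H=-\deg\fh_\cF.
\end{equation}
A bundle $\cF$ defines a locally closed substack of dimension $-\dim\Aut(\cF)$. Its boundary has smaller dimension, so $\dim\Aut$ increases strictly under a proper specialization.

The degree identifies $\pi_0(\Bun_G)$ with $\pi_1(G)$ \cite[Theorem 5.8]{Hoff}. Since $\det\fg$ is trivial, each component $\Bun_G^d$ is smooth and irreducible of dimension $0$.

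Let $\vlam\in\bX_*(T)$ lift $d$. The \emph{slope} $\phi_G(d)$ is the unique central rational cocharacter of $G$ such that $\vlam-\phi_G(d)$ is a rational combination of coroots \cite{Schi}. Let $P$ be a parabolic subgroup with Levi factor $K\supset T$. The degree of a $P$-bundle $\cF$ is by definition the degree $[\vmu]\in\pi_1(K)$ of the associated $K$-bundle. Then $\cF_G$ has degree $[\vmu]\in\pi_1(G)$, and for every character $\chi$ of $P$ we have
\begin{equation}\label{E:degree}
\deg\chi(\cF)=\langle\chi,\vmu\rangle=\langle\chi,\phi_K([\vmu])\rangle.
\end{equation}

\subsection{Semistability}
Following \cite{Ram}, a $G$-bundle is \emph{semistable} (resp.\ \emph{stable}) if $\deg\fp_\cF\le0$ (resp.\ $<0$) for each reduction $\cF$ to a proper parabolic subgroup $P$. It is enough to test maximal $P$. The definition in \cite{Fr21} is equivalent to this one by \cite[Lemma 3.3]{Schi}. Semistability and degree are preserved by translations of $E$ and by central twists of degree zero.

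We take for granted the existence of the moduli space, as does \cite{Fr21}. It is constructed by geometric invariant theory in \cite{GLSS1,GLSS2}. In the language of stacks it is an adequate moduli space, see \cite[\S2.2]{WZ} and \cite[\S5]{FWZ}. Properties (1)--(3) below are general properties of such quotients \cite[Main Theorem and \S9]{Alp}, the last one being Matsushima's criterion.

\begin{thm}\label{T:GIT}
The semistable bundles form an open substack of finite type $\Bun_G^{d,\sst}\subset\Bun_G^d$. It has a quasi-projective moduli space $q:\Bun_G^{d,\sst}\to\cM_G^d$, and:
\begin{enumerate}
\item $q$ is surjective, $q_*\cO=\cO$, and every morphism from $\Bun_G^{d,\sst}$ to a separated scheme factors uniquely through $q$;
\item the fiber of $q$ over a $\bk$-point contains exactly one closed point, and every bundle in the fiber specializes to it;
\item if $\cP$ is a closed point of $\Bun_G^{d,\sst}$, then $\Aut^0(\cP)$ is reductive.
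\end{enumerate}
\end{thm}

Semistable bundles exist in every degree. Indeed, by \eqref{E:dim} an unstable bundle comes from a component of some $\Bun_P$ of negative dimension. As $\Bun_P\to\Bun_G$ is representable, the image of such a component misses the generic point of $\Bun_G^d$. Thus $\Bun_G^{d,\sst}$ is non-empty, smooth and irreducible, and $\cM_G^d$ is a variety by (1).

For a torus $S$ we have $\cM_S^0=\bX_*(S)\otimes\Pic^0(E)$. Every component of $\cM_S$ is a torsor under this abelian variety and carries a Poincar\'e bundle.

\subsection{Finite morphisms}

\begin{lemma}\label{L:extend}
Let $f:Y\to M$ be a finite morphism of varieties.
\begin{enumerate}
\item Let $a:\cX\to M$ be a morphism from a smooth irreducible stack. Any lift of $a$ to $Y$ over a non-empty open substack extends to a lift over $\cX$.
\item If $f$ has a section, then $f$ is an isomorphism.
\end{enumerate}
\end{lemma}

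\begin{proof}
(1) Extensions are unique, because $\cX$ is reduced and $Y$ is separated. So the problem is local in the smooth topology, and we may assume that $M$ and $Y$ are affine and that $\cX$ is the spectrum of a normal domain $R$. The given lift sends functions on $Y$ to elements of the fraction field that are integral over $R$. These lie in $R$.

(2) A section embeds $M$ as a closed subscheme of the integral scheme $Y$, and $\dim Y\le\dim M$.
\end{proof}

\subsection{Vector bundles over elliptic curves}
Let $t_x$ be the translation by $x\in E$ and put $\xi_x=\cO([-x]-[0])$. The $\xi_x$ run through $\Pic^0(E)$, and every line bundle satisfies
\begin{equation}\label{E:translate}
t_x^*\cL\simeq\cL\otimes\xi_x^{\deg\cL}.
\end{equation}

\begin{lemma}\label{L:vb}
Let $\cV$ and $\cV'$ be vector bundles on $E$.
\begin{enumerate}
\item If $t_x^*\cV\simeq\cV$ for all $x$, then $\cV$ is semistable of degree zero.
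\item If $\cV$ and $\cV'$ are semistable of degree zero, then $\Hom(\cV\otimes\xi,\cV')=0$ for all but finitely many $\xi\in\Pic^0(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each term of the Harder--Narasimhan filtration is again translation invariant. Applying \eqref{E:translate} to its determinant shows that it has degree zero.

(2) A non-zero map yields stable Jordan--H\"older factors $\cS$ of $\cV$ and $\cS'$ of $\cV'$ with $\cS\otimes\xi\simeq\cS'$. Then $\xi^{\rk\cS}\simeq\det\cS'\otimes(\det\cS)^{-1}$, which leaves finitely many possibilities for $\xi$.
\end{proof}

\section{Proof of Theorem \ref{T:det}}\label{S:det}

Throughout this section, all semistable $L$-bundles of degree $e$ are assumed to be stable. Let $Z$ be the maximal central torus of $L$, and put
\[r=\dim Z,\qquad C=L/[L,L],\qquad J=\cM_Z^0,\qquad A=\cM_C^{\det(e)}.\]
The map $Z\to C$ is an isogeny, hence so is $J\to\cM_C^0$.

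\subsection{Automorphisms}

\begin{lemma}\label{L:aut}
Every bundle $\cF$ in $\Bun_L^{e,\sst}$ is a closed point and has $\Aut^0(\cF)=Z$. In particular the $\bk$-points of $\cM_L^e$ are isomorphism classes.
\end{lemma}

\begin{proof}
Clearly $Z\subset\Aut^0(\cF)$. We claim that every homomorphism $\bG_m\to\Aut(\cF)$ lands in $Z$. The total space of $\cF$ is connected, so $p\mapsto\rho_p$ takes values in the conjugacy class of a single cocharacter $\rho$ of $L$. By \eqref{E:rho}, the fiber of this map over $\rho$ is a reduction $\cF_K$ of $\cF$ to $K=C_L(\rho)$. If $K\ne L$, then $K$ is the common Levi factor of two opposite proper parabolics $P^\pm$. The characters $\det\fp^\pm$ of $K$ are inverse to each other, so the degrees of $\fp^+_{\cF_K}$ and $\fp^-_{\cF_K}$ cannot both be negative. This contradicts stability. Hence $\rho$ is central and $\rho_p=\rho$ for all $p$, which proves the claim.

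If $\cF$ is closed, then $\Aut^0(\cF)$ is reductive, hence generated by its cocharacters, hence equal to $Z$. If $\cF$ were not closed, it would specialize to a closed point $\cF_0$, and we would get $r=\dim\Aut(\cF_0)>\dim\Aut(\cF)\ge r$. The last assertion now follows from Theorem \ref{T:GIT}(2).
\end{proof}

\subsection{The action of the center}

\begin{lemma}\label{L:center}
Fix $\cF$ in $\Bun_L^{e,\sst}$. The map $J\to\cM_L^e$, $\zeta\mapsto\cF\otimes\zeta$, is surjective, and $\det:\cM_L^e\to A$ is finite.
\end{lemma}

\begin{proof}
The stack $\Bun_L^{e,\sst}$ has dimension $0$, and by Lemma \ref{L:aut} the fibers of $q$ have dimension $-r$. Hence $\dim\cM_L^e=r$. The composite $J\to\cM_L^e\to A$ is a translate of an isogeny, so it has finite fibers. The image of the projective variety $J$ in $\cM_L^e$ is therefore closed of dimension $r$, so it is all of $\cM_L^e$. It follows that $\cM_L^e$ is proper and that $\det$ has finite fibers.
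\end{proof}

\subsection{Proof of Theorem \ref{T:det}}
The determinant is defined on the whole stack $\Bun_L^e$, and over the semistable locus $q$ lifts it to $\cM_L^e$. By Lemmas \ref{L:center} and \ref{L:extend}(1), $q$ extends to a morphism
\[\tilde q:\Bun_L^e\longrightarrow\cM_L^e\]
over $A$.

Let $T$ be a maximal torus of $L$. The kernel $T'$ of the surjection $T\to C$ is a maximal torus of $[L,L]$. So the surjection splits, and $T\simeq T'\times C$. Lift $e$ to a cocharacter $(\vlam',\det(e))$ of $T'\times C$ and fix a $T'$-bundle of degree $\vlam'$. Its product with the Poincar\'e $C$-bundle is a family of $T$-bundles parametrized by $A$. Inducing to $L$ gives a morphism $s:A\to\Bun_L^e$ over $A$.

Now $\tilde q\circ s$ is a section of the finite morphism $\det:\cM_L^e\to A$, and Lemma \ref{L:extend}(2) finishes the proof. \qed

\begin{rem}
We have avoided the differential of $\det$ on purpose, because $H^1(E,\fl_\cF)$ need not be the tangent space to $\cM_L^e$. For $L=\PGL_p$ and $e=1$ in characteristic $p$, the moduli space is a point. Yet $H^1(E,\fl_\cF)$ is dual to $H^0(E,(\mathfrak{sl}_p)_\cF)$, which contains the identity.
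\end{rem}

\section{Proof of Theorem \ref{T:quotient}}

\subsection{The Levi subgroup}
Fix $d\in\pi_1(G)$ and put $\phi=\phi_G(d)$.

\begin{defi}
A pair $(L,e)$, with $L\supset T$ a Levi subgroup of $G$ and $e\in\pi_1(L)$ a lift of $d$, is \emph{adapted} if $\phi_L(e)=\phi$ and every semistable $L$-bundle of degree $e$ is stable.
\end{defi}

The pair constructed in the next proof is the one of \cite[Lemma 2.12]{Fr16}.

\begin{lemma}\label{L:Levi}
There is an adapted pair $(L,e)$ such that $N_G(L)$ fixes $e$.
\end{lemma}

\begin{proof}
Let $\valpha_i$ be the simple coroots. Choose the lift $\vlam\in\bX_*(T)$ of $d$ for which
\[\vlam=\phi+\sum_ic_i\valpha_i,\qquad 0\le c_i<1.\]
Let $L$ be the standard Levi subgroup attached to $I=\{i\mid c_i\ne0\}$, and let $e=[\vlam]\in\pi_1(L)$. Then $\phi_L(e)=\phi$.

Let $P\subset L$ be the standard maximal parabolic that omits $j\in I$, and let $\cF$ be a reduction to $P$ of an $L$-bundle of degree $e$. The degree of $\cF$ is represented by $\vlam+\sum_{i\in I}n_i\valpha_i$ for some integers $n_i$. The character $\det\fp$ vanishes on $\phi$ and on $\valpha_i$ for $i\in I\setminus\{j\}$, but not on $\valpha_j$. By \eqref{E:degree},
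\[\deg\fp_\cF=(c_j+n_j)\langle\det\fp,\valpha_j\rangle\ne0.\]
So semistability implies stability.

An element of $N_G(L)/L$ has a representative $w$ that normalizes $T$. The difference $w\vlam-\vlam$ lies in the coroot lattice of $G$. It equals $w(\vlam-\phi)-(\vlam-\phi)$, so it is also a rational combination of the $\valpha_i$ with $i\in I$. Hence it lies in the coroot lattice of $L$, which means that $we=e$.
\end{proof}

In the next three subsections $(L,e)$ is any adapted pair, and $Z$, $C$, $J$, $A$ are as in Section \ref{S:det}.

\subsection{Translations}

\begin{lemma}\label{L:translation}
Let $\cF$ be in $\Bun_L^{e,\sst}$. Then $\fg_\cF$ is semistable of degree zero, and $\cF_G$ is semistable. If $\cP_0$ is the closed point of $\Bun_G^{d,\sst}$ to which $\cF_G$ specializes, then $\fg_{\cP_0}$ is also semistable of degree zero.
\end{lemma}

\begin{proof}
Write $\phi=\vnu/n$, where $n\ge1$ and $\vnu$ is a central cocharacter of $G$. Since $\phi=\phi_L(e)$, we have $\det\circ\,\vnu=n\det(e)$ in $\bX_*(C)$. Given $x\in E$, choose $\eta\in\Pic^0(E)$ with $\eta^n\simeq\xi_x$ and put $\zeta=\vnu(\eta)$. By \eqref{E:translate}, the $L$-bundles $t_x^*\cF$ and $\cF\otimes\zeta$ have the same determinant. Theorem \ref{T:det} and Lemma \ref{L:aut} give
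\[t_x^*\cF\simeq\cF\otimes\zeta.\]
As $\vnu$ acts trivially on $\fg$, we obtain $t_x^*\fg_\cF\simeq\fg_\cF$ for all $x$. By Lemma \ref{L:vb}(1), $\fg_\cF$ is semistable of degree zero. For any parabolic reduction $\cF'$ of $\cF_G$, the subbundle $\fp_{\cF'}\subset\fg_\cF$ then has degree at most zero. So $\cF_G$ is semistable.

The automorphism $\cP\mapsto t_x^*\cP\otimes\zeta^{-1}$ of $\Bun_G^{d,\sst}$ fixes the point $\cF_G$. It therefore fixes $\cP_0$, the only closed point in its closure. So $\fg_{\cP_0}$ is translation invariant too, and Lemma \ref{L:vb}(1) applies again.
\end{proof}

By Theorem \ref{T:GIT}(1), induction now defines a morphism $\ind:\cM_L^e\to\cM_G^d$.

\subsection{Finiteness}
Fix $\cF$ in $\Bun_L^{e,\sst}$. Let $\fg=\bigoplus_\chi\fg_\chi$ be the decomposition into weight spaces for $Z$, so that $\fg_0=\fl$. The bundles $\cV_\chi=(\fg_\chi)_\cF$ are direct summands of $\fg_\cF$, hence semistable of degree zero. For $\zeta\in J$ we have
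\begin{equation}\label{E:weights}
\fg_{\cF\otimes\zeta}=\bigoplus_\chi\cV_\chi\otimes\chi(\zeta).
\end{equation}

\begin{lemma}\label{L:finite}
The morphism $\ind:\cM_L^e\to\cM_G^d$ is finite.
\end{lemma}

\begin{proof}
Let $m$ be a $\bk$-point of the image and $\cP_0$ the closed point of $q^{-1}(m)$. Since $\cM_L^e$ is projective and $J$ surjects onto it, it suffices to show that only finitely many $\zeta\in J$ satisfy $\ind(\cF\otimes\zeta)=m$.

Take such a $\zeta$ and a weight $\chi$ of $Z$ in $\fg$. The condition
\[\Hom(\cV_\chi\otimes\chi(\zeta),\fg_\cP)\ne0\]
on a $G$-bundle $\cP$ is closed. It holds for $(\cF\otimes\zeta)_G$ by \eqref{E:weights}, so it holds for $\cP_0$. By Lemmas \ref{L:translation} and \ref{L:vb}(2), this confines $\chi(\zeta)$ to a finite set.

If instead $\chi$ is a character of $G$, the map $\cP\mapsto\chi(\cP)\in\Pic(E)$ factors through $q$, so $\chi(\zeta)$ is determined by $m$.

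The roots and the characters of $G$ span $\bX^*(T)_\bQ$. Their restrictions to $Z$ therefore generate a subgroup of finite index in $\bX^*(Z)$, and only finitely many $\zeta$ are possible.
\end{proof}

\subsection{Regular bundles}

\begin{defi}[\cite{Fr21}]
A bundle $\cF$ in $\Bun_L^{e,\sst}$ is \emph{regular} if $H^0(E,(\fg/\fl)_\cF)=0$.
\end{defi}

As $(\fg/\fl)_\cF$ has degree zero, it is equivalent to ask that $H^1(E,(\fg/\fl)_\cF)=0$. The regular bundles form an open substack $\cU$. Comparing tangent complexes shows that the representable morphism $\cU\to\Bun_G^{d,\sst}$ is \'etale. We denote its open image by $\cU_G$.

\begin{lemma}\label{L:regular}
Regular bundles exist.
\end{lemma}

\begin{proof}
By \eqref{E:weights} and Serre duality, $\cF\otimes\zeta$ is regular if $\Hom(\cV_\chi\otimes\chi(\zeta),\cO)=0$ for all weights $\chi\ne0$. By Lemma \ref{L:vb}(2), this excludes finitely many fibers of each of the surjections $\chi:J\to\Pic^0(E)$. These fibers do not cover the irreducible variety $J$.
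\end{proof}

\begin{lemma}\label{L:rigid}
Let $(L,e)$ and $(L',e')$ be adapted pairs, and let $\cF$ and $\cF'$ be regular bundles for them with $\cF_G\simeq\cF'_G$. Then there is $g\in G$ such that $L'=g^{-1}Lg$ and $\cF'$ is induced from $\cF$ along $l\mapsto g^{-1}lg$.
\end{lemma}

\begin{proof}
View $\cF$ and $\cF'$ as closed subvarieties of one $G$-bundle $\cP$, and put $S=\Aut^0(\cP)$. The reductions of $\cP$ to $L$ are parametrized by the scheme of sections of $\cP/L\to E$. Its tangent space at $\cF$ is $H^0(E,(\fg/\fl)_\cF)=0$. So $\cF$ is an isolated point, and the connected group $S$ preserves it. By Lemma \ref{L:aut}, $S=\Aut^0(\cF)$ is the torus $Z$, acting on $\cF$ through the center of $L$.

In the notation of \S\ref{SS:notation}, this says that for all $p\in\cF$ the map $\rho_p$ is one and the same isomorphism $\rho:S\to Z$. Since $C_G(Z)=L$, formula \eqref{E:rho} gives
\[\cF=\{p\in\cP\mid\rho_p=\rho\}.\]
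In the same way $\cF'=\{p\in\cP\mid\rho_p=\rho'\}$, where $\rho'$ is an isomorphism from $S$ onto the maximal central torus of $L'$.

Choose $p\in\cF$ and $g\in G$ with $pg\in\cF'$. Then $\rho'=g^{-1}\rho g$. Taking centralizers gives $L'=g^{-1}Lg$, and \eqref{E:rho} gives $\cF'=\cF g$. Right multiplication by $g$ is the required isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{T:quotient}}
Take $(L,e)$ as in Lemma \ref{L:Levi}. Assertion (1) follows from Lemmas \ref{L:Levi}, \ref{L:translation} and \ref{L:aut}.

We prove (3) next. Inner automorphisms do not change the isomorphism class of a bundle. Hence $W$ acts on the projective variety $\cM_L^e$, and $\ind$ is $W$-invariant. Put $Y=\cM_L^e/W$. The induced map $f:Y\to\cM_G^d$ is finite by Lemma \ref{L:finite}.

By Lemma \ref{L:rigid} with $L'=L$, the two composites
\[\cU\times_{\cU_G}\cU\rightrightarrows\cU\longrightarrow Y\]
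agree on $\bk$-points. Their source is smooth, hence reduced, and $Y$ is separated, so they are equal. Thus $\cU\to Y$ descends along the \'etale cover $\cU\to\cU_G$ to a morphism $\cU_G\to Y$ that lifts $q$. The open substack $\cU_G$ is non-empty by Lemma \ref{L:regular}. By Lemma \ref{L:extend}(1) the lift extends to $\Bun_G^{d,\sst}$, and by Theorem \ref{T:GIT}(1) it factors through a section $\cM_G^d\to Y$ of $f$. Lemma \ref{L:extend}(2) shows that $f$ is an isomorphism.

For (2), it remains to check that $W$ acts faithfully on $\cM_L^e\simeq A$. An element that acts trivially on the torsor $A$ acts trivially on $\bX_*(C)\otimes\Pic^0(E)$, hence on $\bX_*(C)$, hence on the sublattice $\bX_*(Z)$. It is therefore represented by an element of $C_G(Z)=L$.

Finally, let $(L',e')$ be another pair satisfying (1). After conjugating, we may assume that $L'\supset T$. Choose a semistable $L'$-bundle $\cF'$ of degree $e'$. Since $\cF'_G$ has degree $d$, the class $e'$ lifts $d$. Put $\phi'=\phi_{L'}(e')$, and let $P\supset L'$ be the parabolic subgroup whose roots are the $\alpha$ with $\langle\alpha,\phi'\rangle\ge0$. The semistability of $\cF'_G$ and \eqref{E:degree} give
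\[0\ge\deg\fp_{\cF'}=\sum_{\langle\alpha,\phi'\rangle\ge0}\langle\alpha,\phi'\rangle.\]
So all roots vanish on $\phi'$. Hence $\phi'=\phi$, and $(L',e')$ is adapted. By Lemma \ref{L:regular}, the open substacks $\cU_G$ attached to $(L,e)$ and to $(L',e')$ are both non-empty. They meet because $\Bun_G^d$ is irreducible, and Lemma \ref{L:rigid} shows that the two pairs are conjugate. \qed

\end{document}
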